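\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\def\eps{\varepsilon}
\def\bbZ{\mathbb Z}
\def\bbR{\mathbb R}
\def\calE{\mathcal E}
\def\calM{\mathcal M}
\def\calR{\mathcal R}
\def\rmd{\,\mathrm d}
\def\re{\operatorname{Re}}
\numberwithin{equation}{section}

\begin{document}

\title{Newton's cradle and the discrete $p$-Schr\"odinger equation beyond logarithmic times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Oscillations of small amplitude $\eps$ in a chain with fully nonlinear interactions of order $\alpha>1$ are known to follow the discrete $p$-Schr\"odinger (DpS) equation up to times $|\ln\eps|\,\eps^{1-\alpha}$. We show that this scale is optimal in general, and we go beyond it in three ways. The DpS energy of every small square-summable solution is almost conserved up to times $\eps^{-(\alpha-1)(\alpha+2)}$, for potentials that are smooth on each side of the origin. The chain has exact breathers, for which the approximation holds at all times. For the Hertz exponent $\alpha=3/2$, the $O(\eps^{3/2})$ error bound holds modulo phase up to times $\eps^{-2}$ near the bond-centered breather, and fails in logarithmic time near the site-centered one.
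\end{abstract}

\section{Introduction}

A row of touching beads, each hanging as a pendulum, is known as Newton's cradle. The displacements $x_n$ of the beads obey
\begin{equation}\label{cradle}
\ddot x_n+x_n+\phi'(x_n)=V'(x_{n+1}-x_n)-V'(x_n-x_{n-1}),\quad n\in\bbZ,
\end{equation}
where $\phi$ is the anharmonic part of the local potential. Hertz's law gives $V(r)=\frac{k}{\alpha+1}(-r)_+^{\alpha+1}$ with $\alpha=3/2$. The coupling has no linear part, and $V$ is not of class $C^3$.

James \cite{J} derived the discrete $p$-Schr\"odinger (DpS) equation for the envelope of solutions with small amplitude $\eps$. Bid\'egaray-Fesquet, Dumas and James \cite{BDJ} justified it. In the Hertzian case their error is $O(\eps^{3/2})$ for $t=O(\eps^{-1/2})$, and a weaker bound holds for $t\le c|\ln\eps|\,\eps^{-1/2}$. They deduced that localized solutions do not disperse, and that the DpS breathers of \cite{JS} persist, on these time scales.

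This paper is about later times. Consider the Hertzian chain with a smooth local potential (general potentials and all $\alpha>1$ are treated in section \ref{thms}). We prove the following.
\begin{itemize}
\item For all small data in $\ell_2$, the DpS energy is almost conserved for $|t|\ll\eps^{-7/4}$ (theorem \ref{th:cons}).
\item Both the site-centered and the bond-centered DpS breathers stay $O(\eps^{3/2})$-close to exact periodic solutions for all $t\in\bbR$ (theorem \ref{th:exact}).
\item Every solution starting $O(\eps^{3/2})$-close in $\ell_2$ to the bond-centered breather remains so, modulo phase, for $|t|\le c\,\eps^{-2}$ (theorem \ref{th:stab}).
\item Some solutions starting $O(\eps^{3/2})$-close to the site-centered breather reach a distance $c\,\eps$ before time $C|\ln\eps|\,\eps^{-1/2}$. Thus the time scale of \cite{BDJ} is optimal in every $\ell_p$ (theorem \ref{th:log}).
\end{itemize}
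The first result has two applications on the time scale $\eps^{-7/4}$: absence of dispersion, and stability of the set of DpS ground states.

Breathers of the cradle were computed numerically in \cite{JKC}, where their existence was left open. The stability properties of the two DpS breathers were found numerically in \cite{JKC,JS}. The existence theorems we know of require an anharmonic local potential and weak coupling \cite{JCK}, or large $\alpha$ and site-dependent frequencies \cite{GGY}. For analytic Klein--Gordon lattices, normal forms give stability of breathers over very long times \cite{B,PP,PPP}. The work \cite{PPP}, which also continues solitons of the envelope equation to exact breathers, is the closest in spirit to ours. Its normal form needs a smoothness that (\ref{cradle}) lacks.

H\"older Hamiltonians are usually averaged after analytic smoothing \cite{BMM}. We make no change of variables, and build an adiabatic invariant from the values of the solution at a few delayed times. The idea of interpolating the iterates of a near-identity map comes from the discrete averaging of Gelfreich and Vieiro \cite{GV}. Our main new estimate is a discrete chain rule for potentials that are singular at one point. Its error over a whole slow time unit is no larger than the natural bound for a single period.

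Section \ref{model} introduces the model, studies the DpS breathers and states the theorems. These are proved in section \ref{proofs}. Section \ref{conclu} lists what remains open, and the appendix contains a finite computation for $\alpha=3/2$.

\section{\label{model}Dynamical equations and main results}

\subsection{Nonlinear lattice model}

We use the class of potentials of \cite{BDJ}. Thus $V=V_\alpha+W$, where $\alpha>1$ and $V_\alpha(r)=k_\pm|r|^{\alpha+1}/(\alpha+1)$ for $\pm r\ge0$. The functions $W,\phi\in C^2(\bbR)$ vanish at $0$ with their first derivatives, and
$$
W''(r)=O(|r|^{\alpha-1+\beta}),\qquad \phi''(r)=O(|r|^{\alpha-1+\gamma})\qquad(r\to0)
$$
for some $\beta,\gamma>0$. We assume $k_-+k_+\ne0$, since otherwise the DpS equation is trivial. Set
$$
\eta=\min(\alpha-1,\beta,\gamma),\qquad \mu=\eps^{\alpha-1}\le\eps^\eta,\qquad m=\lceil2\alpha+1\rceil>\alpha+2 .
$$
A $C^2$ function $f$ is called \emph{regular} if, for small $r\ne0$, it is $C^m$ and
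\begin{equation}\label{reg}
|f^{(k)}(r)|\le C|r|^{\alpha+1-k},\qquad 0\le k\le m .
\end{equation}
The potential $V_\alpha$ is regular. So are $W$ and $\phi$ if they are $C^m$ up to $0$ from each side, as in Newton's cradle. We put
$$
\nu=0\ \text{ if $W$ and $\phi$ are regular},\qquad \nu=\eps^{\min(\beta,\gamma)}\ \text{ otherwise}.
$$
Throughout, $\eps$ is small enough, and $c,C$ are positive constants independent of $\eps$. We write $(\delta^+x)_n=x_{n+1}-x_n$, $(\delta^-x)_n=x_n-x_{n-1}$, and $\langle\cdot,\cdot\rangle$ for the scalar product of $\ell_2$.

With $x=\eps q$, equation (\ref{cradle}) becomes
\begin{equation}\label{resc}
\ddot q+q=-\mu\nabla U(q),\qquad
U(q)=\eps^{-\alpha-1}\sum_n\big[V(\eps\delta^+q_n)+\phi(\eps q_n)\big].
\end{equation}
Let $U_0(q)=\sum V_\alpha(\delta^+q_n)$. On bounded sets of $\ell_1$ or $\ell_2$, we have $\nabla U=\nabla U_0+O(\eps^\eta)$ in $C^1$ norm, and $\nabla^2U_0$ is bounded and uniformly continuous. We describe a solution by its complex amplitude $\psi=(q-i\dot q)/\sqrt2$. With $F(t)=\nabla U(q(t))$, Duhamel's formula reads
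\begin{equation}\label{duh}
\psi(t+s)=e^{is}\psi(t)+\frac{i\mu}{\sqrt2}\int_0^se^{i(s-s')}F(t+s')\rmd s'.
\end{equation}
For bounded $s$, the last term is $O(\mu)$ in $C^1$ norm as a function of $\psi(t)$ in a bounded set of $\ell_2$. The energy $\|\psi\|_2^2+\mu U(q)$ is conserved. Hence, if $\|\psi(0)\|_2\le R$ and $\eps\le\eps_0(R)$, the solution is global and
\begin{equation}\label{mass}
\big|\,\|\psi(t)\|_2^2-\|\psi(0)\|_2^2\,\big|\le C\mu,\qquad t\in\bbR .
\end{equation}

The DpS equation is
\begin{equation}\label{dps}
i\partial_\tau a=\omega_0\Delta_{\alpha+1}a,\qquad
\Delta_{\alpha+1}a=\delta^-\big(|\delta^+a|^{\alpha-1}\delta^+a\big),
\end{equation}
where $\omega_0=2^{(\alpha-1)/2}\pi^{-1}(k_-+k_+)\int_0^{\pi/2}\cos^{\alpha+1}s\rmd s$. It conserves $\|a\|_2$ and the energy $\calE(a)=\|\delta^+a\|_{\alpha+1}^{\alpha+1}$. Direct integration gives
\begin{equation}\label{avg}
\frac1{2\pi}\int_0^{2\pi}U_0\big(\sqrt2\re(e^{is}a)\big)\rmd s=\frac{2\omega_0}{\alpha+1}\,\calE(a).
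\end{equation}
In this notation, the main theorem of \cite{BDJ} is the following.

\begin{Theorem}[\cite{BDJ}]\label{th:bdj}
Fix $p\in[1,\infty]$ and $T,N,C_{\rm i}>0$. If $a$ solves (\ref{dps}) with $\|a\|_p\le N$ on $[0,T]$, and $\|\psi(0)-a(0)\|_p\le C_{\rm i}\eps^\eta$, then
$\|\psi(t)-e^{it}a(\mu t)\|_p\le C\eps^\eta$ for $0\le t\le T/\mu$, uniformly in $a$.
\end{Theorem}

For $a$ bounded on $\bbR^+$, it is also shown in \cite{BDJ} that the error is $o(1)$ for $t\le c|\ln\eps|/\mu$.

\subsection{Qualitative properties of the amplitude equation}

\subsubsection{Ground states}

Let $\Gamma$ be the supremum of $\calE$ on the unit sphere of $\ell_2(\bbZ,\mathbb C)$, and $\mathcal G$ the set of maximizers. We shall use the inequality
\begin{equation}\label{interp}
\calE(a)\le2^{\alpha+1}\|a\|_\infty^{\alpha-1}\|a\|_2^2 .
\end{equation}
The next lemma is a standard compactness argument, as in \cite{CL,W}.

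\begin{Lemma}\label{lm:gs}
If $\|a^k\|_2\to1$ and $\calE(a^k)\to\Gamma$, then a subsequence of translates of $a^k$ converges in $\ell_2$ to an element of $\mathcal G$.
\end{Lemma}

\begin{proof}
By (\ref{interp}), we may assume after translations that $a^k$ converges weakly to some $a\ne0$. Let $\theta=\|a\|_2^2$, so that $\|a^k-a\|_2^2\to1-\theta$. The Brezis--Lieb lemma gives $\calE(a^k)=\calE(a)+\calE(a^k-a)+o(1)$. By homogeneity, $1\le\theta^{(\alpha+1)/2}+(1-\theta)^{(\alpha+1)/2}$. Hence $\theta=1$.
\end{proof}

\subsubsection{\label{spec}Spectrum of the symmetric breathers}

If a real sequence $v$ satisfies $v=-\Delta_{\alpha+1}v$, then $e^{i\omega_0\tau}v$ solves (\ref{dps}). The corresponding approximation of $\psi$ is $e^{i\Omega t}v$, where
$$\Omega=1+\omega_0\mu .$$
The solutions $v\in\ell_2$ are critical points of the $C^2$ functional
$$S(a)=\tfrac2{\alpha+1}\calE(a)-\|a\|_2^2 .$$
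James and Starosvetsky \cite{JS} proved that for every $\alpha>1$ there are two doubly exponentially decaying solutions $v^1,v^2$, such that $(-1)^nv_n>0$ for all $n$, $|v_n|>|v_{n-1}|$ for $n\le0$, and $\calR v=v$. Here $(\calR b)_n=b_{-n}$ for the site-centered solution $v^1$, and $(\calR b)_n=-b_{1-n}$ for the bond-centered solution $v^2$.

Fix $v\in\{v^1,v^2\}$ and let $A=-\delta^-|\delta^+v|^{\alpha-1}\delta^+$. This operator is compact from $\ell_2$ to $\ell_1$, self-adjoint and nonnegative. It commutes with $\calR$, and $Av=v$. We call $b$ \emph{even} if $\calR b=b$ and \emph{odd} if $\calR b=-b$. Let $\lambda_*(v)$ be the largest eigenvalue of $A$ on odd sequences.

\begin{Lemma}\label{lm:spec}
For every $\alpha>1$ we have $\lambda_*(v)<1$. Apart from $1$ and $\lambda_*(v)$, each counted once, all eigenvalues of $A$ are smaller than $1/\alpha$.
\end{Lemma}

\begin{proof}
Put $(\mathcal Tb)_n=(-1)^n(b_n-b_{n-1})$ for $v^1$, and $(\mathcal Tb)_n=(-1)^n(b_n-b_{n+1})$ for $v^2$. Let
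$$
y=\mathcal Tv>0,\quad u=y^\alpha,\quad \kappa=\tfrac1\alpha u^{1/\alpha-1},\quad
(K\chi)_n=\chi_{n-1}+2\chi_n+\chi_{n+1}.
$$
The $u_n$ are the force variables of \cite{JS}. We have $A=\mathcal T^*y^{\alpha-1}\mathcal T$, $\mathcal T\mathcal T^*=K$ and $Ku=u^{1/\alpha}$. The map $\mathcal T$ turns $\calR$ into the reflection $n\mapsto1-n$ for $v^1$, and $n\mapsto-n$ for $v^2$.

The differences $e_n=u_{n-1}-u_n$ are positive for $n\ge2$. Moreover $e_1=0$ for $v^1$, and $e_1=-e_0>0$ for $v^2$. By concavity, $(Ke)_n=u_{n-1}^{1/\alpha}-u_n^{1/\alpha}\le\kappa_ne_n$, strictly for $n\ge2$. This gives a maximum principle:
\begin{equation}\label{mp}
\begin{gathered}
\text{if $0\le\chi\in\ell_1$ vanishes for $n\le1$}\\
\text{and $(K\chi)_n\ge\kappa_n\chi_n$ for $n\ge2$, then $\chi=0$.}
\end{gathered}
\end{equation}
Indeed, such a $\chi$ satisfies $\langle\chi,\kappa e\rangle\le\langle K\chi,e\rangle=\langle\chi,Ke\rangle$.

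Let $b$ be an even or odd eigenvector with eigenvalue $\lambda\ge1/\alpha$. Then $\varphi=y^{\alpha-1}\mathcal Tb\in\ell_1$ is nonzero and $K\varphi=\lambda\alpha\kappa\varphi$. Choose the sign so that $\varphi_1\ge0$. Applying (\ref{mp}) to the negative part of $\varphi$ on $n\ge2$ gives $\varphi_n\ge0$ for $n\ge1$. In fact $\varphi_n>0$ for $n\ge2$, since a zero there would force $\varphi=0$. If $v=v^2$ and $b$ is even, we also have $\varphi_0\ge0$, because
$$
\tfrac12\lambda\alpha\kappa_0e_1\varphi_0=e_1(\varphi_0+\varphi_1)
=\sum_{n\ge1}\big(e_n(K\varphi)_n-\varphi_n(Ke)_n\big)\ge0 .
$$
Two such eigenvectors $b,b'$ of the same parity therefore satisfy $\langle Ab,b'\rangle=\sum y_n^{1-\alpha}\varphi_n\varphi_n'>0$, and cannot be orthogonal. So each parity carries at most one eigenvalue $\ge1/\alpha$, counted with multiplicity. Finally, by the Cauchy--Schwarz inequality,
\begin{align*}
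\lambda\sum y_n^{1-\alpha}\varphi_n^2&=\sum(\varphi_n+\varphi_{n+1})^2\\
&\le\sum(u_n+u_{n+1})\Big(\frac{\varphi_n^2}{u_n}+\frac{\varphi_{n+1}^2}{u_{n+1}}\Big)
=\sum y_n^{1-\alpha}\varphi_n^2 .
\end{align*}
Equality requires $\varphi$ to be a multiple of $u$. Hence $\lambda<1$ if $b$ is odd.
\end{proof}

The position of $\lambda_*$ relative to $1/\alpha$ decides stability. We determine it for the Hertz exponent in the appendix.

\begin{Lemma}\label{lm:hertz}
If $\alpha=3/2$, then $\lambda_*(v^2)<1/\alpha<\lambda_*(v^1)$.
\end{Lemma}

\subsection{\label{thms}Error bounds and applications}

\subsubsection{Arbitrary localized data}

Define the time scale
$$\Theta=(\mu^{\alpha+2}+\nu\mu^2)^{-1}.$$
It equals $\eps^{-(\alpha-1)(\alpha+2)}$ for regular potentials. In all cases it is much longer than the square of the time scale of theorem \ref{th:bdj}.

\begin{Theorem}\label{th:cons}
For every $R>0$ there exist $\eps_0,C>0$ such that, if $\eps\le\eps_0$ and $\|\psi(0)\|_2\le R$, then
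$$
|\calE(\psi(t))-\calE(\psi(0))|\le C\big(\eps^\eta+|t|/\Theta\big)\qquad\text{for all }t\in\bbR .
$$
\end{Theorem}

\begin{Corollary}\label{cor}
(i) If $\|\psi(0)\|_2=1$ and $E=\calE(\psi(0))\ge C\eps^\eta$ with $C$ large enough, then $\|\psi(t)\|_\infty\ge cE^{1/(\alpha-1)}$ for $|t|\le cE\,\Theta$.

(ii) For every $r>0$ there is $\delta>0$ such that, if $\eps\le\delta$ and $\operatorname{dist}_{\ell_2}(\psi(0),\mathcal G)\le\delta$, then $\operatorname{dist}_{\ell_2}(\psi(t),\mathcal G)\le r$ for $|t|\le\delta\,\Theta$.
\end{Corollary}

\begin{proof}
In (i), theorem \ref{th:cons} gives $\calE(\psi(t))\ge E/2$. We conclude from (\ref{mass}) and (\ref{interp}), as is done for the DpS equation in \cite{BDJ}. In (ii), $\|\psi(t)\|_2\to1$ and $\calE(\psi(t))\to\Gamma$ uniformly as $\delta\to0$, so lemma \ref{lm:gs} applies.
\end{proof}

\subsubsection{Asymptotics for all times}

Part (ii) of the next result is the bound of theorem \ref{th:bdj} with $T=\infty$, for suitable initial data.

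\begin{Theorem}\label{th:exact}
(i) Equation (\ref{resc}) has a nonconstant $2\pi/\Omega$-periodic solution in $\ell_2$ with $c\le\sup_{n,t}|q_n(t)|\le C$.

(ii) Let $v\in\{v^1,v^2\}$. Assume that $\phi$ is even, or that $\lambda_*(v)\ne1/\alpha$ (which holds if $\alpha=3/2$). Then there is a $2\pi/\Omega$-periodic solution $\psi^{\rm b}$ with
$$\sup_{t\in\bbR}\|\psi^{\rm b}(t)-e^{i\Omega t}v\|_1\le C\eps^\eta .$$
Each of these solutions satisfies $\sup_t|q_n(t)|=O(\theta^{\alpha^{|n|}})$ for some $\theta\in(0,1)$.
\end{Theorem}

\subsubsection{Asymptotics near a breather}

Let $d(t)=\min_\theta\|\psi(t)-e^{i\theta}v\|_2$.

\begin{Theorem}\label{th:stab}
Let $v\in\{v^1,v^2\}$, and assume one of the following:
\begin{itemize}
\item[(a)] $\lambda_*(v)<1/\alpha$, which holds if $\alpha=3/2$ and $v=v^2$;
\item[(b)] $\alpha>1$ is arbitrary, $v=v^2$, $\phi$ is even and $\psi_{1-n}(0)=-\psi_n(0)$ for all $n$.
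\end{itemize}
There exist $\delta_0,c,C>0$ such that, if $\eps^\eta\le\delta\le\delta_0$ and $d(0)\le\delta$, then
$$
d(t)\le C\delta\qquad\text{for}\quad|t|\le\frac{c}{\mu^{\alpha+2}\delta^{\alpha-1}+\nu\mu^2}.
$$
\end{Theorem}

For regular potentials with $\eta=\alpha-1$, the precision $O(\eps^\eta)$ of theorem \ref{th:bdj} is thus kept, modulo phase, up to times $\eps^{-(\alpha-1)(2\alpha+1)}$. This is $\eps^{-2}$ for Newton's cradle. No such extension holds for all DpS solutions, as the last theorem shows.

\begin{Theorem}\label{th:log}
Assume one of the following:
\begin{itemize}
\item[(a)] $p=1$, $v\in\{v^1,v^2\}$ and $\lambda_*(v)>1/\alpha$, which holds if $\alpha=3/2$ and $v=v^1$;
\item[(b)] $p=\infty$, $\alpha>1$ is arbitrary and $v_n=(-1)^n2^{-(\alpha+1)/(\alpha-1)}$.
\end{itemize}
For every small $\eps$ there exist a solution and a time $0<t\le C|\ln\eps|/\mu$ such that
$$
\|\psi(0)-v\|_p\le C\eps^\eta,\qquad\inf_{z\in\mathbb C}\|\psi(t)-zv\|_\infty\ge c .
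$$
\end{Theorem}

\section{\label{proofs}Error bounds via a delayed invariant}

We prove the discrete chain rule in section \ref{chain} and use it in section \ref{drift} to construct an almost conserved quantity. The four theorems are then proved in turn.

\subsection{\label{chain}A discrete chain rule}

For a bounded real sequence $(\rho_j)$, let $D\rho_j=\rho_{j+1}-\rho_j$. Let $L_j$ be the Lagrange polynomial interpolating $\rho$ at $j-m,\dots,j+m$. Fix $\vartheta\in C_c^\infty((-1,1))$ with $\sum_j\vartheta(s-j)=1$, and set $\tilde\rho(s)=\sum_j\vartheta(s-j)L_j(s)$. Then $\tilde\rho=L_j$ near $j$, so $\tilde\rho(j)=\rho_j$ and
\begin{equation}\label{Lambda}
\tilde\rho'(j)=\Lambda\rho_j:=\sum_{k=1}^mc_k(\rho_{j+k}-\rho_{j-k}),\qquad\sum_{k=1}^m2kc_k=1,
\end{equation}
with fixed coefficients $c_k$. The map $\rho\mapsto\tilde\rho$ reproduces polynomials of degree at most $2m$. For $s\in[j,j+1]$ and $l\le m$, the number $\tilde\rho^{(l)}(s)$ is thus a linear form in $\rho_{j-m},\dots,\rho_{j+m+1}$ that vanishes on polynomials of degree less than $l$. It is therefore a combination of the $l$th differences of these values, with bounded coefficients.

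Let $f\in C^2$ satisfy (\ref{reg}) on a fixed interval $[-R,R]$ containing the range of $\tilde\rho$. Let $0<h\le C\mu$ and $\sigma=h^\alpha+\nu h$, so that $\sigma\le Ch$. Consider the hypothesis
\begin{equation}\tag{$H_k$}
|D^l\rho_j|\le C(h\mu^{l-1}+\mu\sigma),\qquad1\le l\le k .
\end{equation}

\begin{Lemma}\label{lm:chain}
(i) If $1\le k<m$ and $(H_k)$ holds for $|j|\le2m$, then
$$|D^k(f'(\rho))_0|\le C(h\mu^{k-1}+\sigma).$$

(ii) There are homogeneous polynomials $p_i$ of degree $i$, depending only on $m$ and $\vartheta$, with the following property. Put
$$\mathcal B_j=\sum_{1\le i<\alpha+1}f^{(i)}(\rho_j)\,p_i(D\rho_{j-m},\dots,D\rho_{j+m-1}).$$
If $N\le1/\mu$ and $(H_m)$ holds for $-m\le j\le N+m$, then
$$
\Big|\sum_{j=0}^{N-1}\big(f'(\rho_j)\Lambda\rho_j-D(f(\rho))_j\big)-\mathcal B_N+\mathcal B_0\Big|\le C(h\sigma+h^2\mu^{m-3}).
$$
\end{Lemma}

\begin{proof}
Split $f=f_0+f_1$, where $f_0(r)=f(r)\chi(r/h)$ and $\chi$ is a smooth cutoff equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Then $f_1\in C^m$ and
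\begin{gather*}
|f_0^{(i)}(r)|\le Ch^{\alpha+1-i}\,\mathbf 1_{|r|\le2h}\qquad(i<\alpha+1),\\
|f_1^{(i)}(r)|\le C(|r|+h)^{\alpha+1-i}\qquad(i\le m).
\end{gather*}
The $l$th derivative of a composition $g(\tilde\rho)$ is a sum of terms $g^{(i)}(\tilde\rho)\,\pi_{i,l}$ with $1\le i\le l$. Here $\pi_{i,l}$ stands for a product of $i$ derivatives of $\tilde\rho$, whose orders are positive and add up to $l$. Under $(H_l)$,
\begin{equation}\label{prod}
|\pi_{i,l}|\le C(h^i\mu^{l-i}+h^{i-1}\mu\sigma)\le Ch^i .
\end{equation}

(i) The contribution of $f_0'$ is $O(h^\alpha)$. That of $f_1'$ is at most the supremum of $|(f_1'(\tilde\rho))^{(k)}|$ on $[0,k]$. By (\ref{prod}), a term $f_1^{(i+1)}(\tilde\rho)\pi_{i,k}$ is $O(h^\alpha)$ if $i\ge\alpha$, and $O(h\mu^{k-1}+\mu\sigma)$ if $i<\alpha$.

(ii) The function $w(r)=(1+|r|)^{\alpha+1-m}$ has a bounded primitive $w_1$, since $m>\alpha+2$. Using $|\tilde\rho'|\le Ch$, $|\tilde\rho''|\le C\mu h$ and $N\mu\le1$, we obtain the key bound
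\begin{equation}\label{key}
\int_0^Nw(\tilde\rho/h)(\tilde\rho')^2
=\big[h\,w_1(\tilde\rho/h)\tilde\rho'\big]_0^N-\int_0^Nh\,w_1(\tilde\rho/h)\tilde\rho''\le Ch^2 .
\end{equation}
Let $g_0=f_0(\tilde\rho)$ and $g_1=f_1(\tilde\rho)$. By (\ref{Lambda}), the sum to be estimated is $\sum_{j=0}^{N-1}g'(j)-[g]_0^N$ with $g=g_0+g_1$. The contribution of $g_0$ is at most
$$
\int_0^N|g_0''|\le C\int_0^N\big(h^{\alpha-1}w(\tilde\rho/h)(\tilde\rho')^2+h^\alpha|\tilde\rho''|\big)\le Ch^{\alpha+1}.
$$
For $g_1$, the Euler--Maclaurin formula gives
\begin{equation}\label{em}
\sum_{j=0}^{N-1}g_1'(j)-[g_1]_0^N=\sum_{l=1}^{m-1}b_l\,[g_1^{(l)}]_0^N+\int_0^N\mathsf b\,g_1^{(m)},
\end{equation}
where the $b_l$ are constants and $\mathsf b$ is a bounded $1$-periodic function with mean zero. We bound the contribution of each term $f_1^{(i)}(\tilde\rho)\pi_{i,m}$ to the last integral.
\begin{itemize}
\item If $i=m$, the term is at most $Ch^{\alpha-1}w(\tilde\rho/h)(\tilde\rho')^2$. It contributes $O(h^{\alpha+1})$ by (\ref{key}).
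\item If $\alpha+1<i<m$, then $|f_1^{(i)}|\le Ch^{\alpha+1-i}$ and $|\pi_{i,m}|\le C\mu h^i$. The contribution is $O(h^{\alpha+1})$.
\item If $2\le i\le\alpha+1$, then $f_1^{(i)}$ is bounded and $|\pi_{i,m}|\le C(h^2\mu^{m-2}+\mu h\sigma)$. The contribution is $O(h^2\mu^{m-3}+h\sigma)$.
\item If $i=1$, replace $f_1'(\tilde\rho)$ by $f_1'(\rho_j)$ on $[j,j+1]$. Since $f_1''$ is bounded, the total cost is $O(h^2\mu^{m-2}+h\sigma)$. The linear form $\int_j^{j+1}\mathsf b\,\tilde\rho^{(m)}$ vanishes on polynomials of degree at most $m$. So it equals $D\zeta_j$, where $\zeta_j$ is a fixed combination of the $m$th differences of $\rho_{j-m},\dots,\rho_{j+m}$. Summation by parts gives
$$\sum_{j=0}^{N-1}f_1'(\rho_j)D\zeta_j=[f_1'(\rho_j)\zeta_j]_0^N+O(h^2\mu^{m-2}+h\sigma).$$
\end{itemize}
The boundary terms, from the last case and from (\ref{em}), add up to $[\sum_if_1^{(i)}(\rho_j)p_i]_0^N$ with polynomials $p_i$ as in the statement. Those with $i\ge\alpha+1$ are $O(h^{\alpha+1})$. In the others, replacing $f_1$ by $f$ costs $O(h^{\alpha+1})$.
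\end{proof}

Note that $\mathcal B_j$ does not depend on $h$. This will let us use different values of $h$ on consecutive time intervals.

\subsection{\label{drift}Estimate of the drift}

Let $\omega\in\{0,\omega_0\}$ and $P=2\pi/(1+\omega\mu)$. From now on $D$ and $\Lambda$ act on functions of time with step $P$, so that $Dq(t)=q(t+P)-q(t)$. Consider a solution with $\|\psi(0)\|_2\le R$; constants may depend on $R$. Define
\begin{gather*}
B_s(t)=\frac{\langle q(t),\dot q(t+s)\rangle-\langle\dot q(t),q(t+s)\rangle}{\mu}+\int_t^{t+s}\langle F(t'),q(t'-s)\rangle\rmd t',\\
I=\frac1P\Big(\int_t^{t+P}U(q(t'))\rmd t'-\sum_{k=1}^mc_kB_{kP}(t)\Big).
\end{gather*}
Since (\ref{resc}) is autonomous, $I=I(\psi(t))$ is a function of the state. From (\ref{resc}) we get $\dot B_s=\langle F(t),q(t+s)-q(t-s)\rangle$. Therefore
\begin{equation}\label{Idot}
P\,\frac{\mathrm d}{\mathrm dt}I(\psi(t))=D(U(q))-\langle\nabla U(q),\Lambda q\rangle ,
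\end{equation}
which is exactly the defect in the discrete chain rule.

\begin{Lemma}\label{lm:I}
In $C^1$ norm on bounded sets of $\ell_2$,
$$I(\psi)=\tfrac{2\omega_0}{\alpha+1}\calE(\psi)-\omega\|\psi\|_2^2+O(\eps^\eta).$$
\end{Lemma}

\begin{proof}
By (\ref{duh}), $q(t+s)=\sqrt2\re(e^{is}\psi(t))+O(\mu)$ in $C^1$ norm for bounded $s$. By (\ref{avg}), the average of $U$ then gives the first term. The fraction in $B_s$ equals $-\frac2\mu\operatorname{Im}\sum_n\bar\psi_n(t)\psi_n(t+s)$. Inserting (\ref{duh}), we find
$$
B_s=-\frac{2\sin s}{\mu}\|\psi(t)\|_2^2+\int_0^s\big\langle F(t+s'),\,q(t+s'-s)-\sqrt2\re(e^{i(s'-s)}\psi(t))\big\rangle\rmd s'.
$$
The integral is $O(\mu)$ in $C^1$ norm. It remains to use $\sin(kP)=-2\pi k\omega\mu+O(\mu^2)$ and $\sum2kc_k=1$.
\end{proof}

\begin{Proposition}\label{pr:drift}
If $h\ge\mu^2$ and $\|D\psi(t)\|_2\le h$ for $t\in[0,T]$, then
$$|I(\psi(T))-I(\psi(0))|\le C\big(h+T(\mu h^{\alpha+1}+\nu h^2)\big).$$
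\end{Proposition}

\begin{proof}
By (\ref{duh}) we always have $\|D\psi\|_2\le C\mu$, so we may assume $h\le C\mu$. If $D\psi$ vanishes at some time, the solution is $P$-periodic and $I$ is constant by (\ref{Idot}). We exclude this case.

Write $U=U_1+U_2$, with $U_1=U$ if $\nu=0$ and $U_1=U_0$ otherwise. Both are sums over $n$ of terms $f(\rho)$, where $\rho=q_n$ or $\rho=\delta^+q_n$. On bounded intervals, the functions $f$ in $U_1$ satisfy (\ref{reg}) uniformly in $\eps$, and those in $U_2$ satisfy $|f''|\le C\nu$.

\emph{Step 1: bounds at each site.} Fix $t_0\in[0,T]$. Let
$$h_n(t)=\sum_k2^{-|n-k|}|D\psi_k(t)|,\qquad h_n=h_n(t_0),\qquad\sigma_n=h_n^\alpha+\nu h_n .$$
Then $0<h_{n\pm1}\le2h_n$ and $\sum h_n^2\le9h^2$. We claim that for $1\le k\le m$ and every fixed $L$,
\begin{equation}\label{high}
|D^k\psi_n(t)|\le C_L(h_n\mu^{k-1}+\mu\sigma_n),\qquad|t-t_0|\le L/\mu .
\end{equation}
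We have $|DF_n|\le C\sum_{|l-n|\le1}|D\psi_l|$. So (\ref{duh}) and Gronwall's lemma give $h_n(t)\le h_ne^{C\mu|t-t_0|}$, which proves the case $k=1$. Suppose the claim holds up to order $k<m$, for all $L$. Since $e^{iP}-1=O(\mu)$, formula (\ref{duh}) yields
$$
|D^{k+1}\psi_n(t)|\le C\mu\Big(|D^k\psi_n(t)|+\sup_{0\le s\le P}|D^kF_n(t+s)|\Big).
$$
The part of $D^kF_n$ coming from $U_1$ is $O(h_n\mu^{k-1}+\sigma_n)$ by lemma \ref{lm:chain}(i). The part coming from $U_2$ is $O(\nu h_n)$. This proves (\ref{high}). In particular $\|D\psi\|_2\le Ch$ within a bounded distance of $[0,T]$.

\emph{Step 2: the contribution of $U_1$ to (\ref{Idot}).} This contribution is $O(h)$ at each time, so we may assume that $T$ is a multiple of $P$. Divide $[0,T]$ into at most $1+C\mu T$ intervals $[t_0,t_0+NP]$ with integers $N\le1/\mu$. On each of them, and for each $s\in[0,P]$ and $n\in\bbZ$, apply lemma \ref{lm:chain}(ii) to
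$$\rho_j=q_n(t_0+s+jP)\qquad\text{and}\qquad\rho_j=\delta^+q_n(t_0+s+jP),$$
with $h_n$ in place of $h$. Hypothesis $(H_m)$ follows from (\ref{high}). Sum over $n$ and integrate over $s$. The error on one interval is at most
$$
C\sum_n(h_n^{\alpha+1}+\nu h_n^2+\mu^{m-3}h_n^2)\le C(h^{\alpha+1}+\nu h^2),
$$
because $\mu^{m-3}\le\mu^{2\alpha-2}\le h^{\alpha-1}$. The terms $\mathcal B$ cancel between consecutive intervals. Those at the two ends are $O(|\rho|^\alpha h_n+h_n^2)$ at site $n$, so their sum is $O(h)$. The total has the required size.

\emph{Step 3: the contribution of $U_2$.} Let $g(t)=U_2(q(t))$, so that $|Dg|\le Ch$. Taylor's formula gives $\langle\nabla U_2(q),\Lambda q\rangle=\Lambda g+O(\nu h^2)$. Since $\sum2kc_k=1$,
$$
\int_0^T(\Lambda g-Dg)=\Big[\sum_kc_k\int_{t-kP}^{t+kP}g-\int_t^{t+P}g\Big]_{t=0}^{t=T}=O(h).
$$
So $U_2$ contributes $O(h+T\nu h^2)$.
\end{proof}

\subsection{Proof of theorem \ref{th:cons}}

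Take $\omega=0$ and $h=C\mu$ in proposition \ref{pr:drift}, and apply lemma \ref{lm:I} at times $0$ and $t\ge0$. Negative times follow from the symmetry $\psi(t)\mapsto\bar\psi(-t)$. \qed

\subsection{Proof of theorem \ref{th:exact}}

We look for $q(t)=\xi(\Omega t)$, with $\xi$ in the space $\mathbb X_p$ of continuous $2\pi$-periodic functions with values in $\ell_p(\bbZ,\bbR)$ such that $\xi(-s)=\xi(s)$. Equation (\ref{resc}) is equivalent to
\begin{equation}\label{fix}
\xi=\calM\nabla U(\xi),
\end{equation}
where $\calM$ multiplies the $k$th Fourier coefficient by $\mu/(k^2\Omega^2-1)$. The moduli of the multipliers with $k\ne\pm1$ add up to $O(\mu)$. Hence $\calM=\frac1{2\omega_0}\Pi+O(\mu)$ in operator norm, where $\Pi$ is the projection on the harmonic $\cos s$. Differentiating (\ref{avg}) gives, for real $b$,
\begin{equation}\label{first}
\tfrac1{2\omega_0}\Pi\nabla U_0(\sqrt2\,b\cos)=-\sqrt2\,(\Delta_{\alpha+1}b)\cos .
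\end{equation}

\emph{Part (ii).} By (\ref{first}), $\xi^0=\sqrt2\,v\cos$ is a zero of $G_0(\xi)=\xi-\frac1{2\omega_0}\Pi\nabla U_0(\xi)$. The derivative $G_0'(\xi^0)$ is block triangular on $\mathbb X_1$. Its diagonal blocks are $1-\alpha A$ on the range of $\Pi$ and the identity on its kernel. If $\lambda_*\ne1/\alpha$, it is invertible by lemma \ref{lm:spec} and the Fredholm alternative.

If $\phi$ is even, we work instead in the subspace $\xi_n(s)=-\xi_{-n}(s+\pi)$ for $v^1$, or $\xi_n(s)=-\xi_{1-n}(s)$ for $v^2$. It is invariant under $\calM$, $\Pi$, $\nabla U$ and $\nabla U_0$. The first harmonics of its elements satisfy $\calR b=b$, so $G_0'(\xi^0)$ is invertible there by lemma \ref{lm:spec}.

In both cases, $G(\xi)=\xi-\calM\nabla U(\xi)$ is $O(\eps^\eta)$-close to $G_0$ in $C^1$ norm near $\xi^0$. So $\xi\mapsto\xi-G_0'(\xi^0)^{-1}G(\xi)$ is a contraction of a ball of radius $C\eps^\eta$ around $\xi^0$. Its fixed point satisfies $\xi''=-\xi+O(\mu)$. It is thus $O(\eps^\eta)$-close to $\xi^0$ in $C^2$ norm, which gives the bound on $\psi^{\rm b}$.

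\emph{Part (i).} We combine a Lyapunov--Schmidt reduction with Nehari's method. For $b$ in a fixed large ball of $\ell_2(\bbZ,\bbR)$, the equation $\zeta=(1-\Pi)\calM\nabla U(\sqrt2\,b\cos+\zeta)$ has a solution $\zeta(b)\in\mathbb X_2$ by contraction, and $\zeta=O(\mu)$ in $C^1$ norm with respect to $b$. Put $\xi(b)=\sqrt2\,b\cos+\zeta(b)$. Since $\calM$ maps $C^0$ into $C^2$, we may define
$$
S_\eps(b)=\frac1{2\pi\omega_0}\int_0^{2\pi}\Big(U(\xi)-\frac{\Omega^2\|\xi'\|_2^2-\|\xi\|_2^2}{2\mu}\Big)\rmd s,\qquad\xi=\xi(b).
$$
By the equation for $\zeta$, the left side below is in the range of $\Pi$. Differentiating $S_\eps$ then gives
\begin{equation}\label{res}
\nabla U(\xi)+\mu^{-1}(\Omega^2\xi''+\xi)=\sqrt2\,\omega_0\nabla S_\eps(b)\cos .
\end{equation}
Together with (\ref{first}), this shows that $S_\eps\to S$ in $C^2$ norm on the ball as $\eps\to0$.

Let $\Sigma$ be the set of real unit vectors $e$ with $\calE(e)\ge1$. For $e\in\Sigma$, the function $r\mapsto S(re)$ has the critical point $r_0=\calE(e)^{-1/(\alpha-1)}$. The second derivative there is $2(\alpha-1)$, and the critical value $-\frac{\alpha-1}{\alpha+1}r_0^2$ increases with $\calE(e)$. So $r\mapsto S_\eps(re)$ has a critical point $r_\eps(e)$, of class $C^1$ in $e$ and uniformly close to $r_0$.

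Let $J(e)=S_\eps(r_\eps(e)e)$. A unit vector supported at one site has $\calE=2$. Hence, for small $\eps$, maximizing sequences of $J$ on $\Sigma$ eventually satisfy $\calE\ge3/2$. By Ekeland's principle there is such a sequence $e^k$ with $J'(e^k)\to0$. Let $b^k=r_\eps(e^k)e^k$. The radial derivative of $S_\eps$ vanishes at $b^k$, so $\nabla S_\eps(b^k)\to0$. By (\ref{interp}) and translation invariance we may assume $|b_0^k|\ge c$.

By (\ref{res}), the functions $\xi(b^k)$ are bounded in $C^2(\bbR,\ell_2)$. A subsequence converges in $C^1$ at each site, and the limit $\xi$ solves (\ref{fix}) at each site. The first harmonic of $\xi_0$ has size at least $c$. By Fatou's lemma, $\sum_n\|\xi_n\|_{L^\infty}^2\le C\sum_n\|\xi_n\|_{H^1(0,2\pi)}^2\le C$. This proves (i).

\emph{Decay.} In both parts, $M_n=\sup_{|k|\ge n}\|\xi_k\|_{L^\infty}$ tends to $0$. Since $\calM$ acts site by site, (\ref{fix}) gives $M_{n+1}\le CM_n^\alpha$. Iterating this inequality gives the decay. \qed

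\subsection{Proof of theorem \ref{th:stab}}

In case (b) the symmetry $\calR\psi=\psi$ is preserved by the flow, and we work with even sequences only. In both cases, lemma \ref{lm:spec} gives $\lambda<1/\alpha$ such that $A\le\lambda$ on $v^\perp$.

We start with the usual coercivity estimate \cite{GSS}. Let $a$ lie at a small distance $d$ from the circle $\{e^{i\theta}v\}$. After a phase rotation, $a=(1+s)v+b+ib'$ with $s\in\bbR$, real $b,b'\perp v$, and $d=\|a-v\|_2$. Then
$$
S(a)-S(v)=(\alpha-1)s^2\|v\|_2^2+\langle(\alpha A-1)b,b\rangle+\langle(A-1)b',b'\rangle+o(d^2),
$$
and $\|a\|_2^2-\|v\|_2^2=2s\|v\|_2^2+d^2$. Hence there is $d_0\in(0,1)$ such that
\begin{equation}\label{coer}
d^2\le C|S(a)-S(v)|+C\big(\|a\|_2^2-\|v\|_2^2\big)^2\qquad\text{if }d\le d_0 .
\end{equation}

Suppose that $d(t)\le M\delta\le d_0$ on $[0,T]$, where $M\ge2$. The constants below do not depend on $M$. Take $\omega=\omega_0$, so that the delay $P$ is the period of the exact breather $\psi^{\rm b}$ of theorem \ref{th:exact}(ii). On its orbit $D\psi=0$, and $I$ has a constant value $I_*$ by (\ref{Idot}).

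For each $t\in[0,T]$, choose a point $\psi_*$ of this orbit with $\|\psi(t)-\psi_*\|_2\le CM\delta$. By (\ref{duh}), the map $\psi(t)\mapsto D\psi(t)$ has Lipschitz constant $O(\mu)$. So proposition \ref{pr:drift} applies with $h=CM\mu\delta\ge\mu^2$. Since $v$ is critical for $S$, we have $S(\psi_*)=S(v)+O(\eps^{2\eta})$ and $S(\psi(0))=S(v)+O(\delta^2)$. The $C^1$ bound of lemma \ref{lm:I} and $\eps^\eta\le\delta$ then give
$$I(\psi(t))-I_*=\omega_0\big(S(\psi(t))-S(v)\big)+O(M\delta^2).$$
Using this at times $0$ and $T$, together with $\mu\le\delta$, we obtain
$$
|S(\psi(T))-S(v)|\le CM\delta^2\Big(1+M^\alpha T\,(\mu^{\alpha+2}\delta^{\alpha-1}+\nu\mu^2)\Big).
$$
Moreover $\|\psi(T)\|_2^2-\|v\|_2^2=O(\delta)$ by (\ref{mass}). If $T(\mu^{\alpha+2}\delta^{\alpha-1}+\nu\mu^2)\le M^{-\alpha}$, then (\ref{coer}) yields $d(T)^2\le C_1M\delta^2$.

Fix $M>\max(2,C_1)$ and $\delta_0\le d_0/M$. Then $d(T)<M\delta$, so by continuity $d$ cannot reach $M\delta$ on this time interval. Negative times follow by reversibility. \qed

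\subsection{Proof of theorem \ref{th:log}}

In case (a) we work in $\ell_2$. In case (b), $v$ solves $v=-\Delta_{\alpha+1}v$, and we work with $L$-periodic sequences, where $L$ is even and $\cos^2(\pi/L)>1/\alpha$. There $A=-\frac14\delta^-\delta^+$ has the eigenvalue $\cos^2(\pi/L)$. In both cases $A$ has a finite, nonzero number of eigenvalues in $(1/\alpha,1)$. Let $b^1,\dots,b^k$ be corresponding orthonormal eigenvectors. They are orthogonal to $v$, and belong to $\ell_1$ in case (a).

Let $\Psi$ be the time-one map of (\ref{dps}) multiplied by $e^{-i\omega_0}$. It is $C^1$ and fixes $v$. Its derivative at $v$ is $e^{\mathcal L}$, where for real $b,b'$
$$
\mathcal L(b+ib')=\omega_0(1-A)b'+i\omega_0(\alpha A-1)b,\qquad\mathcal L^2=\omega_0^2(1-A)(\alpha A-1).
$$
So the space splits into an unstable subspace of $e^{\mathcal L}$, nonzero and contained in the complex span of the $b^l$, and an invariant complement with spectral radius at most $1$. Write $z=z^{\rm u}+z^{\rm c}$ accordingly. The component $z^{\rm u}$ is a real-linear function of the numbers $\langle z,b^l\rangle$. There are equivalent norms and $\theta>0$ such that $|e^{\mathcal L}z^{\rm u}|\ge(1+3\theta)|z^{\rm u}|$ and $|e^{\mathcal L}z^{\rm c}|\le(1+\theta)|z^{\rm c}|$.

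Put $z_j=e^{-ij\Omega/\mu}\psi(j/\mu)-v$. As long as $z_j$ is bounded, theorem \ref{th:bdj} with $T=1$ and gauge invariance give
$$z_{j+1}=\Psi(v+z_j)-v+O(\eps^\eta)=e^{\mathcal L}z_j+o(|z_j|)+O(\eps^\eta).$$
Choose $C_2$ large and $r$ small. If $|z_j^{\rm c}|\le|z_j^{\rm u}|$ and $C_2\eps^\eta\le|z_j^{\rm u}|\le r$, then both components of the remainder are at most $\theta|z_j^{\rm u}|$. Hence
$$|z_{j+1}^{\rm u}|\ge(1+2\theta)|z_j^{\rm u}|\ge|z_{j+1}^{\rm c}|.$$
Take $z_0=z_0^{\rm u}$ of norm $C_2\eps^\eta$. Then $|z_j^{\rm u}|>r$ for some $j\le C|\ln\eps|$. At $t=j/\mu$ there is therefore an index $l$ with $|\langle\psi(t),b^l\rangle|\ge c$. This linear form vanishes on $\mathbb Cv$ and is continuous for the norm $\|\cdot\|_\infty$, which proves the theorem. \qed

\section{\label{conclu}Conclusion}

The logarithmic time of \cite{BDJ} is the true limit of the DpS approximation for general trajectories. The DpS energy and the stable breathers remain relevant over polynomially longer times, and the exact breathers for all times. For the Hertz exponent these results need no symmetry or spectral assumption.

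Several questions remain open. We have not shown that the exponents $\alpha+2$ and $2\alpha+1$ are optimal, which would require orbits with a sustained drift. We do not know whether a nonzero solution of (\ref{cradle}) in $\ell_2$ can disperse completely in infinite time. Finally, we have not determined the sign of $\lambda_*-1/\alpha$ for $\alpha\ne3/2$. For those exponents, cases (a) of theorems \ref{th:stab} and \ref{th:log} are conditional, and the optimality of the logarithmic time is proved only in $\ell_\infty$.

\appendix
\section*{Appendix. Proof of lemma \ref{lm:hertz}}

Let $\alpha=3/2$. We keep the notation of the proof of lemma \ref{lm:spec} and put $z_n=u_n^{1/3}$. Then $\kappa_n=2/(3z_n)$, and $r_n(z)=0$ for all $n$, where
$$r_n(z)=z_n^2-z_{n-1}^3-2z_n^3-z_{n+1}^3 .$$
We enclose $z$ between the sequences $z^\pm$ below, whose entries are exact decimals.
\begin{center}\small
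\begin{tabular}{c|llllll}
$n$&0&1&2&3&4&5\\\hline
$v^1$, $z^+$&0.293208&0.293208&0.2179199&0.1165711&0.041575&0.0086\\
$v^1$, $z^-$&&0.293208&0.2179194&0.1165703&0.041573&0.0085\\
$v^2$, $z^+$&&0.2626344&0.1666571&0.0737553&0.020455&0.003\\
$v^2$, $z^-$&0.3040802&0.2626344&0.1666568&0.0737548&0.020453&0.0029
\end{tabular}
\end{center}
For $n\ge6$ set $z_n^+=z_5^+$ and $z_n^-=0$. In the last row set $z_{-1}^-=z_1^-$. Substitution gives the following values of $10^8r_n$, rounded to one decimal.
\begin{center}\small
\begin{tabular}{c|rrrrrr}
$n$&0&1&2&3&4&5\\\hline
$v^1$, $z^+$&&2.1&2.2&1.6&5.8&19.0\\
$v^1$, $z^-$&&&$-2.1$&$-2.4$&$-3.3$&$-82.9$\\
$v^2$, $z^+$&&&1.9&1.9&4.6&36.0\\
$v^2$, $z^-$&$-1.8$&$-6.0$&$-2.3$&$-1.1$&$-2.0$&$-19.5$
\end{tabular}
\end{center}
Also $r_n(z^+)>0$ for $n\ge6$. Only the signs will be used. Write $u^\pm=(z^\pm)^3$. We need two comparison statements.

\emph{(C$+$) If $z_1\le z_1^+$, then $z_n\le z_n^+$ for $n\ge1$.} Let $\chi=(u-u^+)_+$ for $n\ge2$, and $\chi=0$ elsewhere. On its support, concavity gives $K\chi\ge u^{2/3}-(u^+)^{2/3}\ge\kappa\chi$. So $\chi=0$ by (\ref{mp}).

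\emph{(C$-$) If $z_1\ge z_1^-$, then $z_n\ge z_n^-$ for $n\ge1$.} Let $\chi=(u^--u)_+$ for $n\ge2$, and $\chi=0$ elsewhere. On its support, $(K\chi)_n\ge2\chi_n/(3z_n^-)$ in the same way. The coefficient $2/(3z_n^-)$ exceeds $3$ for $n=2$, and exceeds $4$ for $3\le n\le5$. Since $\sum_{n\ge2}(K\chi)_n=3\chi_2+4\sum_{n\ge3}\chi_n$, we get $\chi=0$.

\emph{The site-centered breather.} Here $z_1^2-3z_1^3=z_2^3<z_1^3$, so $z_1>1/4$. The function $s^2-3s^3$ decreases for $s>1/4$. If $z_1<z_1^+$, then $r_1(z^+)>0$ gives $z_2>z_2^+$, which contradicts (C$+$). So (C$-$) applies, and
$$(\kappa_1,\dots,\kappa_5)\le(2.2737,\ 3.05924,\ 5.71902,\ 16.037,\ 79).$$
Define $\chi$ by $\chi_{1-n}=-\chi_n$, $\chi_n=0$ for $n\ge6$, and
$$(\chi_1,\dots,\chi_5)=(1,\ 1.27371,\ 0.34917,\ 0.02489,\ 0.0003).$$
Then $(K\chi)_n>\kappa_n\chi_n$ for $1\le n\le5$. The odd sequence $b=\mathcal T^*\chi$ thus satisfies $\|b\|_2^2=\langle K\chi,\chi\rangle>\langle\kappa\chi,\chi\rangle$. By the Cauchy--Schwarz inequality,
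$$\|b\|_2^4=\langle\mathcal Tb,\chi\rangle^2\le\alpha\langle Ab,b\rangle\langle\kappa\chi,\chi\rangle .$$
Hence $\langle Ab,b\rangle>\|b\|_2^2/\alpha$, and $\lambda_*(v^1)>1/\alpha$.

\emph{The bond-centered breather.} Let $g(s)=s^{2/3}-2s$. This function is concave, and $g'(u_0^-),g'(u_1^-)\in(0,1)$. The equations at $n=1$ and $n=0$ read $u_0+u_2=g(u_1)$ and $2u_1=g(u_0)$. Suppose that $\theta=u_1-u_1^->0$. Then $u_2\ge u_2^-$ by (C$-$), and $r_1(z^-)<0$ gives $u_0-u_0^-<\theta$. Next, $r_0(z^-)<0$ gives $2\theta<g'(u_0^-)(u_0-u_0^-)<\theta$, which is absurd. So (C$+$) applies, and
$$(\kappa_1,\dots,\kappa_4)\ge(2.53838,\ 4.00022,\ 9.0388,\ 32.59),\qquad\kappa_n\ge222\quad(n\ge5).$$
Let $\chi_0=0$, $\chi_n=0.0001$ for $n\ge5$, and
$$(\chi_1,\dots,\chi_4)=(1,\ 0.53837,\ 0.07685,\ 0.00252).$$
Then $(K\chi)_n<\kappa_n\chi_n$ for all $n\ge1$. Suppose that $\lambda_*(v^2)\ge1/\alpha$. The proof of lemma \ref{lm:spec} gives a nonzero $\varphi\in\ell_1$ with $\varphi_{-n}=-\varphi_n$, such that $\varphi_n\ge0$ and $(K\varphi)_n\ge\kappa_n\varphi_n$ for $n\ge1$. It follows that
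$$0\le\sum_{n\ge1}\chi_n(K\varphi-\kappa\varphi)_n=\sum_{n\ge1}\varphi_n(K\chi-\kappa\chi)_n<0 .$$
This contradiction shows that $\lambda_*(v^2)<1/\alpha$. \qed

\end{document}
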